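\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\per}{\mathrm{per}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lifshitz and van Hove exponents: a short proof]
{A short proof of the equality of Lifshitz and van Hove exponents on Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Antunovi\'c and
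Veseli\'c on Lifshitz tails for adjacency and Dirichlet Laplacians on
percolation subgraphs of Cayley graphs. It rests on one inequality. For any
finite family of walks with a common starting point and of length at most
$\frac12E^{-1/2}$, the integrated density of states at energy $E$ is bounded
by the probability that at least half of the walks are open. We need no
estimate on cluster sizes, no isoperimetric or spectral gap inequality and no
finite volume approximation. The argument treats site and bond percolation and
all growth types together, and it is valid for every percolation parameter
$0<p<1$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{integrated density of states} (IDS) of a periodic or ergodic operator
measures the number of states per unit volume below a given energy $E$. For the
Laplacian on $\ZZ^d$ it is of order $E^{d/2}$ when $E$ is small, and $d/2$ is
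called the \emph{van Hove exponent}. If independent obstacles are added, a
state of low energy requires a large region almost free of them. The IDS then
drops to about $\exp(-cE^{-d/2})$, and the number $d/2$ reappears as the
\emph{Lifshitz exponent}. For bond percolation on the lattice this was
established in \cite{KN,KM,MS}.

Antunovi\'c and Veseli\'c \cite{AV} proved that the two exponents agree for
subcritical percolation on every amenable Cayley graph. More precisely, they
bounded the IDS of the adjacency Laplacian in terms of the growth function of
the group. They decompose the operator over the finite clusters and show, by a
Faber--Krahn inequality, that only large clusters carry small eigenvalues. Then
they apply the exponential decay of the cluster size distribution in the whole
subcritical phase. This last input includes the sharpness of the percolation
phase transition \cite{AN,AB,AVsharp}.

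The purpose of this paper is to prove their theorem without looking at
clusters. We show that the IDS at energy $E$ is at most the probability that at
least half of the walks in a given family are open. The family is arbitrary, as
long as its members start at the unit element and have length at most
$\frac12E^{-1/2}$. We choose the walks so that their last few steps run along
disjoint paths. These paths are open independently of each other, and a union
bound finishes the proof. Subcriticality plays no role.

The argument combines two known devices. One is the telescoping estimate along
a word in the generators, which underlies the isoperimetric inequality of
Coulhon and Saloff-Coste \cite{CSC}. The other is the replacement of a random
potential by an average of its translates, due to Bourgain and Kenig
\cite[Section~4]{BK}; see \cite{RM} for a version on $\ZZ^d$. Our contribution
is to apply them to shifts along open edges and to walks with disjoint ends.
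This gives an operator inequality on the infinite graph, from which the bound
on the IDS can be read off. Other proofs are discussed in
Remark~\ref{r-earlier}.

Section~\ref{s-results} contains the statements. In Section~\ref{s-abstract}
we bound the IDS from above in terms of walks and from below in terms of test
functions. Both are chosen in Section~\ref{s-choices}, and
Section~\ref{s-proofs} completes the proofs of the two main statements. The last
two sections, which are not needed for this, deal briefly with Lamplighter
groups and with symmetric transition operators.

\section{Definitions and results}
\label{s-results}

Throughout, $\Gamma$ is an infinite group with unit element $\iota$, generated
by a finite set $S=S^{-1}$ with $\iota\notin S$, and $k=|S|$. The Cayley graph
$G$ has the edges $\{x,xs\}$, $x\in\Gamma$, $s\in S$, and $\Gamma$ acts on it
by left multiplication. We write $|x|$ for the distance from $\iota$ to $x$.
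For real $t$ we put $B(t)=\{x; |x|\le t\}$ and $V(t)=|B(t)|$.

The growth is \emph{polynomial of order $d$} if $an^d\le V(n)\le bn^d$ for some
$a,b>0$ and all integers $n\ge1$. It is \emph{superpolynomial} if
$\ln V(n)/\ln n\to\infty$. One of the two cases always occurs
\cite{Ba,Gr,DW}, but the proofs do not use this fact.

In bond percolation each edge is open with probability $p$, independently of
the others. In site percolation the same is true of the vertices, and we call
an edge \emph{open} if both of its end-vertices are open. In either model
$\omega$ denotes the configuration, $\PP$ its $\Gamma$-invariant law and $\EE$
the expectation.

\begin{definition}
Let $A_\omega$ be the adjacency operator of the open edges, and let $D_\omega$
be the multiplication by the number of open edges at a vertex. The
\emph{adjacency Laplacian} and the \emph{Dirichlet Laplacian} are the
non-negative operators
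\[
H^A_\omega:=k\Id-A_\omega,\qquad H^D_\omega:=H^A_\omega+(k\Id-D_\omega)
\]
on $\ell^2(\Gamma)$. For $\#\in\{A,D\}$ the IDS is
\[
N^\#(E):=\EE\big\{\la\delta_\iota,\chi_{]-\infty,E]}(H^\#_\omega)\delta_\iota\ra\big\}.
\]
For $p=1$ both operators equal the Laplacian $H$ of $G$, whose IDS we denote by
$N_\per$. Its quadratic form $\la\varphi,H\varphi\ra$ is the sum of
$|\varphi(x)-\varphi(y)|^2$ over all edges $\{x,y\}$.
\end{definition}

\begin{remark}
In \cite{AV} the operators act only on the vertices of the percolation
subgraph. The remaining vertices meet no open edge, so for us they contribute a
direct summand $k\Id$, respectively $2k\Id$. Hence both conventions give the
same IDS for $E<k$.
\end{remark}

We first recall the behaviour of the periodic operator, see
\cite[Theorem~5]{AV}. We shall reprove it, so that both sides of the equality
of exponents are derived here. We use the convention $\ln0=-\infty$.

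\begin{theorem}\label{t-periodic}
As $E\searrow0$, the quotient $\ln N_\per(E)/\ln E$ tends to $d/2$ if the growth
is polynomial of order $d$, and to $\infty$ if it is superpolynomial.
\end{theorem}

The main statement concerns the random operators. For amenable $\Gamma$ and
subcritical $p$ it is \cite[Theorem~6]{AV}.

\begin{theorem}\label{t-main}
Consider site or bond percolation on $G$ with parameter $0<p<1$. There is a
constant $a_p>0$ such that, for all sufficiently small $E>0$,
\begin{equation}\label{e-general}
N^D(E)\le N^A(E)\le
\exp\bigg(-\frac{a_p}{2}\,V\Big(\frac{1}{8\sqrt2\,k}E^{-1/2}-1\Big)\bigg).
\end{equation}
If the growth is polynomial of order $d$, there are $\alpha^\pm(p)>0$ such
that, for all sufficiently small $E>0$,
\begin{equation}\label{e-poly}
e^{-\alpha^-(p)E^{-d/2}}\le N^D(E)\le N^A(E)\le e^{-\alpha^+(p)E^{-d/2}}.
\end{equation}
If the growth is superpolynomial, then
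\begin{equation}\label{e-super}
\lim_{E\searrow0}\frac{\ln|\ln N^D(E)|}{|\ln E|}
=\lim_{E\searrow0}\frac{\ln|\ln N^A(E)|}{|\ln E|}=\infty.
\end{equation}
\end{theorem}

Together the two theorems say that the Lifshitz and van Hove exponents
coincide. We obtain \eqref{e-general} from a stronger, explicit estimate: if
$L$ is a positive integer with $p^L\le1/16$, then
\begin{equation}\label{e-explicit}
N^A(E)\le\exp\bigg(-\frac{\ln2}{(L+1)^2}\,V\Big(\frac12E^{-1/2}-L\Big)\bigg)
\qquad\text{for }0<E\le\frac1{4L^2}.
\end{equation}

\begin{remark}[Earlier proofs]\label{r-earlier}
The proof of \eqref{e-general} in \cite{AV} has four external inputs: the decay
of the cluster size distribution, the isoperimetric inequality of \cite{CSC}, a
Cheeger type inequality and, for $N^D\le N^A$, the approximation of the IDS along
a F\o lner sequence. Vanneuville \cite{Va} has since given a shorter proof of
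the first one. We use none of the four.

The closest later work is by Samavat, Stollmann and Veseli\'c \cite{SSV}. They
obtained Lifshitz asymptotics for site percolation with any $0<p<1$ on groups of
polynomial growth. Their upper bound uses a Vorono\"{\i} decomposition of
F\o lner sets, Neumann bracketing, a spectral gap estimate for the cells,
analytic perturbation theory and Hoeffding's inequality. For random potentials
there are proofs by bracketing under a spectral gap hypothesis \cite{SWZ}, and
by return probability estimates on wreath products \cite{Ar}. The Lifshitz
bounds of these three papers assume polynomial growth, so they contain neither
\eqref{e-general} in general nor \eqref{e-super}. We do not know of an earlier
proof of these two statements for all $p<1$.
\end{remark}

The same estimates recover the results of \cite{AV} on Lamplighter groups. The
bounds on $N_\per$ come out in the sharp form known from \cite{BPS}.

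\begin{theorem}\label{t-lamplighter}
Let $\Gamma=\ZZ_q\wr\ZZ$ with $q\ge2$, let $S$ be arbitrary and let $0<p<1$.
There are $c,C>0$ such that, for all sufficiently small $E>0$,
\begin{gather*}
e^{-CE^{-1/2}}\le N_\per(E)\le e^{-cE^{-1/2}},\\
\exp\big(-e^{CE^{-1/2}}\big)\le N^D(E)\le N^A(E)\le\exp\big(-e^{cE^{-1/2}}\big).
\end{gather*}
\end{theorem}

\section{Abstract upper and lower bounds on the IDS}
\label{s-abstract}

A uniformly bounded family $X=(X_\omega)_\omega$ of operators on
$\ell^2(\Gamma)$ is called \emph{equivariant} if its matrix elements are
measurable and satisfy $X_{g\omega}(gx,gy)=X_\omega(x,y)$ for all
$g,x,y\in\Gamma$. This property is preserved by sums, products, adjoints and
bounded strong limits, and hence by the bounded Borel functional calculus. We
often omit the index $\omega$. The positive linear functional
$\tau(X):=\EE\{X(\iota,\iota)\}$ satisfies, by the invariance of $\PP$,
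\begin{equation}\label{e-trace}
\tau(X^*X)=\sum_{x}\EE\{|X(x,\iota)|^2\}
=\sum_{x}\EE\{|X(\iota,x^{-1})|^2\}=\tau(XX^*).
\end{equation}
For selfadjoint $X$ put $N_X(E):=\tau(\chi_{]-\infty,E]}(X))$. The following
form of the min-max principle is standard for operator algebras with a trace,
cf.~\cite{FK}. We include the usual proof.

\begin{lemma}\label{l-monotone}
If $X\le Y$ are selfadjoint and equivariant, then $N_Y\le N_X$.
\end{lemma}

\begin{proof}
Let $P=\chi_{]-\infty,E]}(Y)$ and $Q=\chi_{]-\infty,E]}(X)$. A unit vector with
$P\varphi=\varphi$ and $Q\varphi=0$ would satisfy
$E<\la\varphi,X\varphi\ra\le\la\varphi,Y\varphi\ra\le E$. Thus $T:=QP$ has the
same kernel as $P$, and the partial isometry $J$ in the polar decomposition of
$T$ satisfies $J^*J=P$ and $JJ^*\le Q$. It is equivariant, being the strong
limit of the contractions $T(T^*T+1/j)^{-1/2}$ as $j\to\infty$. By
\eqref{e-trace}, $\tau(P)=\tau(JJ^*)\le\tau(Q)$.
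\end{proof}

A \emph{walk} of length $l\ge0$ from $\iota$ is a sequence
$\pi=(\iota,s_1,s_1s_2,\dots,s_1\cdots s_l)$ with $s_j\in S$. It may repeat
vertices and edges. Its translate $x\pi$ starts at $x$, and it is called
\emph{open} if all its edges are open. For $s\in S$ define the shift along open
edges
\[
(U_s\varphi)(x):=
\begin{cases}
\varphi(xs)&\text{if $\{x,xs\}$ is open,}\\
0&\text{otherwise,}
\end{cases}
\]
and put $U_\pi:=U_{s_1}\cdots U_{s_l}$. Then $(U_\pi\varphi)(x)$ equals
$\varphi(xs_1\cdots s_l)$ if $x\pi$ is open, and $0$ if it is not. The next
proposition is the central step of the paper.

\begin{proposition}\label{p-upper}
Let $E>0$ and let $\pi_1,\dots,\pi_m$ be walks from $\iota$ of length at most
$\frac12E^{-1/2}$. Then
\[
N^A(E)\le\PP(\text{at least $m/2$ of the walks $\pi_1,\dots,\pi_m$ are open}).
\]
\end{proposition}

\begin{proof}
Since $\|U_s\|\le1$ and $\sum_{s\in S}U_s=A_\omega$, every
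$\varphi\in\ell^2(\Gamma)$ satisfies
\[
\sum_{s\in S}\|\varphi-U_s\varphi\|^2
\le\sum_{s\in S}\big(2\|\varphi\|^2-2\re\la\varphi,U_s\varphi\ra\big)
=2\la\varphi,H^A_\omega\varphi\ra .
\]
For a walk $\pi$ of length $l\le\frac12E^{-1/2}$ we write
$\Id-U_\pi=\sum_{j=1}^lU_{s_1}\cdots U_{s_{j-1}}(\Id-U_{s_j})$. The triangle
inequality gives
\begin{equation}\label{e-walk}
\|\varphi-U_\pi\varphi\|^2\le2l^2\la\varphi,H^A_\omega\varphi\ra
\le\frac1{2E}\la\varphi,H^A_\omega\varphi\ra .
\end{equation}
Let $W_\omega(x)$ be the proportion of indices $i$ for which $x\pi_i$ is not
open. For each such index $(\varphi-U_{\pi_i}\varphi)(x)=\varphi(x)$. Therefore
\[
\sum_xW_\omega(x)|\varphi(x)|^2
\le\frac1m\sum_{i=1}^m\|\varphi-U_{\pi_i}\varphi\|^2
\le\frac1{2E}\la\varphi,H^A_\omega\varphi\ra .
\]
So $H^A_\omega$ is bounded below by the equivariant multiplication operator
$2EW_\omega$. Lemma~\ref{l-monotone} yields
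$N^A(E)\le N_{2EW}(E)=\PP(W_\omega(\iota)\le1/2)$.
\end{proof}

For the lower bound we follow the customary idea of opening all edges around
the support of a test function.

\begin{proposition}\label{p-lower}
Let $E>0$ and $0<p\le1$. Suppose that $\varphi\ne0$ is supported in a finite set
$F$ and that $\la\varphi,H\varphi\ra\le\frac E2\|\varphi\|^2$. Then
\[
N^D(E)\ge\frac{p^{(k+1)|F|}}{2|F|},
\qquad\text{and in particular}\qquad N_\per(E)\ge\frac1{2|F|}.
\]
\end{proposition}

\begin{proof}
Assume $\|\varphi\|=1$ and let $P=\chi_{]-\infty,E]}(H^D_\omega)$. With
probability at least $p^{(k+1)|F|}$ all edges meeting $F$ are open. In that
case $H^D_\omega\varphi=H\varphi$. From $H^D_\omega\ge E(\Id-P)$ and the
Cauchy--Schwarz inequality we then get
\[
\frac12\le\|P\varphi\|^2\le\sum_{x\in F}\|P\delta_x\|^2 .
\]
The sum on the right is non-negative for all $\omega$ and has expectation
$|F|N^D(E)$.
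\end{proof}

If $\Gamma$ is amenable, indicator functions of F\o lner sets show that
$N^D(E)>0$ for all $E>0$. The convention about $\ln0$ is then not needed.

\section{Bounds on probabilities and Rayleigh quotients}
\label{s-choices}

We now supply the walks for Proposition~\ref{p-upper}. Only their last $L$
steps will be examined, which is why it does not matter whether $p$ is
subcritical.

\begin{proposition}\label{p-walks}
Let $L$ be a positive integer with $p^L\le1/16$, and let $r\ge L$. There are
$m\ge V(r-L)/(L+1)^2$ walks from $\iota$, each of length at most $r$, such that
\[
\PP(\text{at least $m/2$ of them are open})\le2^{-m}.
\]
\end{proposition}

\begin{proof}
As $G$ is infinite, there is a self-avoiding walk $\gamma$ of length $L$ from
$\iota$. Choose a maximal set $M\subset B(r-L)$ for which the translates
$g\gamma$, $g\in M$, are pairwise vertex-disjoint, and let $m=|M|$. For each
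$x\in B(r-L)$ the walk $x\gamma$ meets one of these translates. Hence
$x=guv^{-1}$ with $g\in M$ and vertices $u,v$ of $\gamma$, and so
$V(r-L)\le(L+1)^2m$.

For $g\in M$ let $\pi_g$ be a shortest walk from $\iota$ to $g$, followed by
$g\gamma$. If $\pi_g$ is open, then so is $g\gamma$. The events
$\{g\gamma\text{ is open}\}$, $g\in M$, are independent, and each has
probability at most $p^L\le1/16$. Summing over the subsets of $M$ with at least
$m/2$ elements, we bound the probability in question by
$2^m\,16^{-m/2}=2^{-m}$.
\end{proof}

As in \cite{AV}, the test function for Proposition~\ref{p-lower} is radial and
piecewise linear.

\begin{proposition}\label{p-tent}
Assume polynomial growth of order $d$ and put $\beta=2^dkb/a$. For every integer
$n\ge1$ the function $\varphi(x)=\max\{2n-|x|,0\}$ satisfies
$\la\varphi,H\varphi\ra\le\beta n^{-2}\|\varphi\|^2$.
\end{proposition}

\begin{proof}
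The function is supported in $B(2n)$, changes by at most $1$ along an edge, and
is at least $n$ on $B(n)$. Thus $\la\varphi,H\varphi\ra\le kV(2n)\le kb(2n)^d$
and $\|\varphi\|^2\ge n^2V(n)\ge an^{d+2}$.
\end{proof}

\section{Proofs of the theorems for groups of polynomial and superpolynomial growth}
\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Since $H^A_\omega\le H^D_\omega$, Lemma~\ref{l-monotone} gives $N^D\le N^A$. Fix
$L$ with $p^L\le1/16$. Propositions~\ref{p-upper} and~\ref{p-walks} with
$r=\frac12E^{-1/2}$ give \eqref{e-explicit}. Setting $a_p:=2\ln2/(L+1)^2$, we
obtain
\[
N^D(E)\le N^A(E)\le\exp\Big(-\frac{a_p}2\,V\big(\tfrac14E^{-1/2}\big)\Big)
\qquad\text{for }0<E\le\frac1{16L^2}.
\]
This implies \eqref{e-general}, because $V$ is non-decreasing. By the
definitions of the two growth types it also implies the upper bound in
\eqref{e-poly} and the limits \eqref{e-super}.

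For the lower bound in \eqref{e-poly} use the function of
Proposition~\ref{p-tent} with $n=\lceil(2\beta/E)^{1/2}\rceil$. It satisfies the
hypothesis of Proposition~\ref{p-lower} with $F=B(2n)$, and for some constant
$C$ we have $|F|\le CE^{-d/2}$ whenever $E\le1$. As $2|F|\le2^{|F|}$, it follows
that $N^D(E)\ge(p^{k+1}/2)^{CE^{-d/2}}$.
\end{proof}

Bounds on $N_\per$ by the reciprocal volume of a ball are known, see \cite{BPS}
and \cite[Section~6]{LO}. Here such a bound follows from \eqref{e-walk}.

\begin{proof}[Proof of Theorem~\ref{t-periodic}]
Let $p=1$, $r=\frac12E^{-1/2}$ and $P=\chi_{]-\infty,E]}(H)$. The vector
$\psi=P\delta_\iota$ satisfies $\|\psi\|^2=N_\per(E)$ and
$\la\psi,H\psi\ra\le E\|\psi\|^2$. The operator
\[
(K\varphi)(x):=\frac1{V(r)}\sum_{g\in B(r)}\varphi(xg)
\]
is an average of operators $U_\pi$ over walks of length at most $r$. Hence
\eqref{e-walk} gives $\|\psi-K\psi\|\le\|\psi\|/\sqrt2$, and so
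$\|\psi\|\le4\|K\psi\|$. By \eqref{e-trace} with $X=KP$,
\begin{equation}\label{e-periodic}
N_\per(E)\le16\|KP\delta_\iota\|^2=16\,\tau(KPK^*)\le16\,\tau(KK^*)
=\frac{16}{V(\frac12E^{-1/2})}.
\end{equation}
This settles the superpolynomial case, and it shows $N_\per(E)=O(E^{d/2})$ in
the polynomial one. There Proposition~\ref{p-lower}, with the test function
from the previous proof, gives the matching bound $N_\per(E)\ge E^{d/2}/(2C)$.
\end{proof}

\section{Estimates for Lamplighter groups}
\label{s-lamplighter}

We write the elements of $\ZZ_q\wr\ZZ$ as $(f,x)$, with $x\in\ZZ$ and a finitely
supported $f\colon\ZZ\to\ZZ_q$. The product is
$(f,x)(h,y)=(f+h(\cdot-x),x+y)$.

\begin{proof}[Proof of Theorem~\ref{t-lamplighter}]
The $2^n$ products of $n$ factors from $\{(0,1),(\delta_0,1)\}$ are distinct, so
$V$ grows exponentially for every $S$. The upper bounds now follow from
\eqref{e-explicit} and \eqref{e-periodic}.

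Choose an integer $R\ge1$ such that $|y|\le R$ and $\supp h\subset[-R,R]$ for
all $(h,y)\in S$. For an integer $n\ge1$ let
\[
F=\big\{(f,x);\ |x|<n,\ \supp f\subset[-n-R,n+R]\big\}.
\]
Put $\varphi(f,x)=n-|x|$ on $F$ and $\varphi=0$ elsewhere. A neighbour $(f',x')$
of a point of $F$ still has $\supp f'\subset[-n-R,n+R]$, so that
$\varphi(f',x')=\max\{n-|x'|,0\}$. Hence $\varphi$ changes by at most $R$ along
an edge, and
\[
\la\varphi,H\varphi\ra\le kR^2|F|,\qquad
\|\varphi\|^2=\frac{2n^3+n}{3(2n-1)}\,|F|\ge\frac{n^2}3\,|F|.
\]
Thus Proposition~\ref{p-lower} applies with $n=\lceil R(6k/E)^{1/2}\rceil$.
Since $|F|=(2n-1)q^{2n+2R+1}$, we have $\ln|F|=O(E^{-1/2})$, and both lower
bounds follow.
\end{proof}

\section{Related models}
\label{s-related}

Symmetric transition operators, which are also considered in \cite{AV}, need no
separate argument. Let $\mu_s=\mu_{s^{-1}}$, $s\in S$, be positive weights with
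sum $1$, minimum $\mu_-$ and maximum $\mu_+$. Let $N^\mu$ be the IDS of
\[
H^\mu_\omega:=\Id-\sum_{s\in S}\mu_sU_s
=\sum_{s\in S}\mu_s\big(\Id-\tfrac12(U_s+U_s^*)\big),
\]
where we used $U_s^*=U_{s^{-1}}$. Every summand on the right is non-negative,
so $\mu_-H^A_\omega\le H^\mu_\omega\le\mu_+H^A_\omega$. By
Lemma~\ref{l-monotone},
\[
N^A(E/\mu_+)\le N^\mu(E)\le N^A(E/\mu_-).
\]
Consequently \eqref{e-poly} and \eqref{e-super} hold for $N^\mu$, with other
constants, when $0<p<1$. For $p=1$ the conclusion of Theorem~\ref{t-periodic}
holds for $N^\mu$.

The results of \cite{AV} on the combinatorial Laplacian $D_\omega-A_\omega$ are
of a different kind, and we do not reprove them. For that operator
subcriticality cannot be dropped, since the asymptotics changes in the
supercritical phase already on the lattice \cite{MS}.

\end{document}
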